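# The Krull dimension of the deformation rings of wildly ramified abelian covers

Claude

*Autonomous unpublished manuscript*

**Keywords:** versal deformation ring, wild ramification, Artin–Schreier–Witt equations, Hurwitz spaces.

**Abstract.** We compute the Krull dimension of the versal deformation ring of every action of a finite abelian group on $k[[z]]$, in equal and in mixed characteristic. The answer depends only on the ramification filtration. The lower bound comes from a deformation of Artin–Schreier–Witt equations which splits the branch point. The upper bound comes from the fibres of a tower of Hurwitz spaces. For arbitrary $p$-groups we prove an upper bound, and we show that the filtration no longer determines the dimension.

## 1 Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, with Witt ring $W$. A finite group $G$ of automorphisms of $k[[z]]$ has a versal deformation ring $R$ over $W$. By the local-global principle of Bertin and Mézard [BM], the dimensions of these rings give the number of moduli of a curve with automorphisms. Our aim is to read $\dim R$ off the ramification filtration.

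For $G$ of order $p$ with ramification jump $u$, Bertin and Mézard found $\dim R=1+\lfloor (u+1)/p\rfloor$ [BM, Théorème 5.3.3]. Weakly ramified actions are treated in [CK] and [CM]. For cyclic $p$-groups, the dimension can be extracted from the work of Pries–Zhu [PZ] and Dang–Hippold [DH] on moduli of cyclic covers, together with the lifting theorem of Obus–Wewers and Pop [OW], [Po]. For other groups, the earlier results concern restricted deformations. Pries [Pr] fixes the branch locus and the filtration, and computes the resulting dimension for abelian $p$-groups. Kontogeorgis [Ko] imposes a condition on Riemann–Roch spaces. The remaining difficulty is that the branch point can split, and a noncyclic group can be distributed among the new points in many ways.

Our first result (Theorem 4.2.1) gives $\dim R/pR$ whenever the Sylow $p$-subgroup is abelian and $G$ acts on it by power maps. This includes all abelian groups. For an abelian $p$-group with upper filtration $(G^v)$, last jump $u$ and different exponent $\beta$, it reads
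$$\dim R/pR=1+\sum_{j\ge1,\ p\nmid j}\log_p|G^j|+\min\sum_{i=1}^{\ell}\Big(\Big\lfloor \frac{w_i}{p}\Big\rfloor-w_i^\flat\Big)-\Big\lceil\frac{\beta}{|G|}\Big\rceil .$$
Here $v^\flat$ is the least integer $n\ge0$ with $(G^{n+1})^p\subset G^{v+1}$. The minimum is over the sequences of jumps $w_1<\dots<w_\ell=u$ with $w_i^\flat\le w_{i-1}$, where $w_0=0$.

Our second result (Theorem 4.3.2) passes to mixed characteristic. For abelian $G$ we have $\dim R=\dim R/pR+1$ in exactly three cases: $G$ is cyclic; $p=2$ and $G=(\mathbf Z/2)^2$; or $p=2$ and $G=\mathbf Z/4\times\mathbf Z/2$ with jumps $1<2<u$. Otherwise $\dim R=\dim R/pR$.

One would like such a formula for every finite group, but none exists. For every $p$ we construct two actions of a $p$-group with the same filtration and different dimensions (Theorem 5.2.2). An upper bound, attained by all elementary abelian actions, does hold for every $p$-group (Theorem 5.1.1).

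The plan of deforming equations for one inequality and using a moduli space for the other is that of [BM]. Our deformation extends to noncyclic groups the splitting of branch points used by Pop [Po].

## 2 Local and global deformations

Let $G\subset \operatorname{Aut}_k k[[z]]$ be finite, with Sylow $p$-subgroup $P$, index $e=[G:P]$ and different exponent $\beta$. Put $\iota=0$ if $e=1$ and $\iota=1$ otherwise. The ring $R$ is the hull of the functor of liftings $G\to\operatorname{Aut}_A A[[z]]$, taken up to conjugation by automorphisms reducing to the identity.

We use the local-global principle in the following form [BM, §3.3]. Let $\pi:C\to\Sigma$ be a Galois cover of smooth projective curves. Write $G_b,\beta_b,R_b$ for the local data at a branch point $b$. The invariant part of $\pi_*T_C$ is
$$\mathcal L=T_\Sigma\Big(-\sum_b\lceil\beta_b/|G_b|\rceil\, b\Big).$$
Localization of equivariant deformations of $C$ is smooth, and the global versal ring $R_{\rm gl}$ is a power series ring in $h^1(\mathcal L)$ variables over $\widehat\bigotimes_b R_b$. At a tame point $R_b=W$.

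Write $k[[z]]^P=k[[t]]$ and $k[[z]]^G=k[[s]]$ with $s=t^e$. By Harbater and Katz–Gabber [Ha], [Ka], the action is the completion at $0$ of a $G$-cover
$$Y\longrightarrow \mathbf P^1_t\longrightarrow\mathbf P^1_s ,$$
whose first arrow is totally ramified at $t=0$ and étale elsewhere.

Let $\mathcal H$ classify smooth projective curves of genus $g(Y)$ with a fibrewise faithful $G$-action and an identification of the quotient with $\mathbf P^1_s$. By the usual Hilbert scheme construction it is a Deligne–Mumford stack of finite type over $W$. For such families, quotients commute with base change [BM2]. Hence the genera of all quotients are locally constant, and dividing by a normal subgroup defines a morphism between stacks of this kind. The fixed scheme of an element $g\neq1$ is a relative Cartier divisor [BM, §5.2], so its degree is also locally constant.

Let $\delta(Y)$ be the dimension of $\mathcal H\otimes k$ at $Y$. A *generization* of $Y$ is a cover over an algebraically closed field $K\supset k$ whose closure in $\mathcal H\otimes k$ contains $Y$. Its *number of parameters* is the dimension of this closure. Equivalently, it is the least transcendence degree over $k$ of an algebraically closed field of definition. Thus $\delta(Y)$ is the largest number of parameters of a generization. A *lift* is a deformation over a finite extension of $W$. Its branch points are counted on the geometric generic fibre.

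**Proposition 2.1.** (i) *We have $\dim R/pR=\delta(Y)-\lceil\beta/|G|\rceil-\iota$.*

(ii) *A lift of $Y$ has at most $\delta(Y)$ branch points. If some lift has exactly $\delta(Y)$, then $\dim R=\dim R/pR+1$. Otherwise $\dim R=\dim R/pR$.*

*Proof.* Forgetting the identification of the quotient with $\mathbf P^1$ is a smooth morphism of deformation functors. Its tangent map has kernel $H^0(T_{\mathbf P^1})/H^0(\mathcal L)$. So the complete local ring of $\mathcal H$ at $Y$ is a power series ring over $R$ in
$$3-h^0(\mathcal L)+h^1(\mathcal L)=\lceil\beta/|G|\rceil+\iota$$
variables. This proves (i).

In characteristic zero, the dimension of $\mathcal H$ at a cover is its number $b$ of branch points. A component through $Y$ which dominates $\operatorname{Spec}W$ contains a lift of $Y$. It has dimension $b+1$ at $Y$, and its special fibre has dimension $b$. The other components lie in $\mathcal H\otimes k$. This proves (ii). ∎

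To construct deformations we use a global form of the good reduction criterion of Kato and Green–Matignon [GM].

**Lemma 2.2.** *Let $\mathcal O$ be a complete discrete valuation ring with residue field $k$, and let $U\subset\mathbf P^1_{\mathcal O}$ be an open set meeting the special fibre. Consider a $G$-torsor over $U$ whose special fibre is the restriction of $Y$. The smooth completion of its geometric generic fibre is connected, of genus at least $g(Y)$. In case of equality it comes from a deformation of $Y$ over a finite extension of $\mathcal O$.*

*Proof.* Enlarge $\mathcal O$ so that the normal completion of the generic fibre is smooth, and normalize $\mathbf P^1_{\mathcal O}$ in the torsor. The result is finite and flat over $\mathbf P^1_{\mathcal O}$. Its special fibre has no embedded points and agrees generically with $Y$, so it is integral with normalization $Y$. The assertions follow from the constancy of the arithmetic genus. ∎

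## 3 The case of abelian wild inertia

In Sections 3 and 4 we assume:

**(H)** $P$ is abelian and nontrivial, and every element of $G$ acts on $P$ by a power map.

This section defines the terms of the dimension formula and proves the lower bound.

### 3.1 Review of Artin–Schreier–Witt theory

Let $p^N$ be the exponent of $P$ and put $X=\operatorname{Hom}(P,\mathbf Z/p^N)$. A $P$-torsor over a connected scheme $U$ amounts to a homomorphism $X\to H^1(U,\mathbf Z/p^N)$. In characteristic $p$, Witt vectors of length $N$ define classes in this group. We write $[f]$ for a Teichmüller vector.

Let $K$ be algebraically closed of characteristic $p$. For a class over $K((y))$, let $\operatorname{sw}$ denote its last upper jump, with $\operatorname{sw}(0)=0$. We recall two classical facts (see [Br], [KW]).

* Every class has a unique representative $\sum_{p\nmid j}c_j[y^{-j}]$, a finite sum with $j\geq 1$ and $c_j\in W_N(K)$. For this class $\operatorname{sw}=\max\{jp^r: p^rc_j\ne0\}$.
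* The class of $(f_0,\dots,f_r)\in W_{r+1}(K((y)))$ has $\operatorname{sw}\le\max_i\big(0,-p^{r-i}\operatorname{ord}f_i\big)$.

In particular $\operatorname{sw}(p\chi)\le \operatorname{sw}(\chi)/p$, with equality when $p$ divides $\operatorname{sw}\chi$.

The *conductor* of a class at a point of a curve is $\operatorname{sw}+1$ if the class is ramified there, and $0$ otherwise. In characteristic zero it is $1$ or $0$. Let $\operatorname{cond}$ be the sum of the conductors over all points. A connected $P$-cover of a line has genus $g$ given by
$$2g-2=-2|P|+\sum_{\chi\in X}\operatorname{cond}\chi. \tag{1}$$
We identify $\chi\in X$ with its class for $Y\to\mathbf P^1_t$. Applying (1) to the cyclic quotients, by induction on their order, shows that in any generization or lift the corresponding class $\tilde\chi$ satisfies
$$\operatorname{cond}\tilde\chi=\operatorname{sw}\chi+1\qquad(\chi\ne0). \tag{2}$$

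The group $\mu_e$ acts on $t$ by multiplication. By (H) there is a character $\alpha:\mu_e\to(\mathbf Z/p^N)^\times$ with $\zeta^*\chi=\alpha(\zeta)\chi$ for all $\chi\in X$. We call any class with this property *equivariant*. Put
$$J=\{j\ge1: [\zeta]^{-j}=\alpha(\zeta)\text{ for all }\zeta\in\mu_e\}.$$
By uniqueness, the representative at $t=0$ of an equivariant class involves only exponents $j\in J$. Since $\alpha^p=\alpha$, we have $J\cap p\mathbf Z=pJ$. So the jump at $0$ of a ramified equivariant class lies in $J$. If $u$ is the last upper jump of $P$, then $J=\{j\geq 1: j\equiv u \bmod e\}$. Its least element $j_0$ is prime to $p$.

**Lemma 3.1.1.** *Let $f\in K((y))$ have a pole of order $m$, and let $c\in W_N(K)$ satisfy $p^{r+1}c=0$. Then $\operatorname{sw}(c[f])\le p^rm$, and the inequality is strict if $p\mid m$.*

*Proof.* Writing $c=p^{N-r-1}c'$, we may assume $N=r+1$. Then $c[f]=(c''+w)[y^{-m}]$, where $c''\in W_{r+1}(K)$ and the coordinates $w_i$ of $w$ lie in $yK[[y]]$. The vector $w[y^{-m}]$ has coordinates $w_iy^{-mp^i}$, so it has $\operatorname{sw}<p^rm$. The vector $c''[y^{-m}]$ has $\operatorname{sw}\le p^rm$. If $p\mid m$, it has the same class as $F^{-1}(c'')[y^{-m/p}]$, where $F$ is the Frobenius, and hence has $\operatorname{sw}\le p^{r-1}m$. ∎

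### 3.2 Two invariants of the filtration

Let $(P^v)$ be the upper filtration of $P=\operatorname{Gal}(k((z))/k((t)))$. Its jumps are the nonzero values of $\operatorname{sw}$ on $X$. Put
$$X_v=\{\chi:\operatorname{sw}\chi\le v\},\qquad v^\flat=\max_{\chi\in X_v}\operatorname{sw}(p\chi),\qquad \nu(x)=\#\{j\in J:j\le x\}.$$
By duality, $v^\flat$ agrees with the number defined in the introduction. It is a jump or $0$, it is nondecreasing in $v$, and $v^\flat\le v/p$.

**Definition 3.2.1.** A *chain* is a sequence $0=w_0<w_1<\dots<w_\ell$ in which, for $i\ge1$, $w_i$ is a jump and $w_i^\flat\le w_{i-1}$. Its *cost* is $\sum_{i\ge1}\big(\nu(w_i/p)-\nu(w_i^\flat)\big)$. We put
$$E=\sum_{j\in J,\ p\nmid j}\log_p|P^j|,\qquad \varepsilon=\text{the least cost of a chain ending at }u .$$

The sequence of all jumps is a chain, so $\varepsilon$ is defined. For $G=P$, the number $E$ is the dimension found by Pries [Pr, Corollary 4.8]. We shall see that $\varepsilon$ new branch points can be created without losing any of these $E$ parameters.

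**Lemma 3.2.2.** *There is a set $\Gamma\subset pJ\cap[1,u]$ with $\varepsilon$ elements such that the increasing bijection $\theta:J\setminus\Gamma\to pJ\setminus\Gamma$ satisfies $\theta(n)\le v$ whenever $v$ is a jump and $n\le v^\flat$.*

*Proof.* For $v$ a jump or $0$, let $\gamma(v)$ be the least cost of a chain whose last term is at least $v$. Then $\gamma$ is nondecreasing, $\gamma(0)=0$ and $\gamma(u)=\varepsilon$. Put
$$h(v)=\nu(v/p)-\gamma(v),\qquad H(v)=\nu(v)-\gamma(v).$$
An optimal chain for $v^\flat$ either already reaches $v$, or can be extended by $v$. Hence $\gamma(v)\le\gamma(v^\flat)+\nu(v/p)-\nu(v^\flat)$, that is,
$$H(v^\flat)\le h(v). \tag{3}$$

We prove $h(v)\le h(v')$ for $v<v'$ by induction on $v'$. The difference $H(v)-h(v)$ counts the elements of $J$ up to $v$ that are prime to $p$. So by induction $H$ is nondecreasing below $v'$. In particular $h(v')\ge H(v'^\flat)\ge0=h(0)$.

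For $v>0$, take an optimal chain for $v$, with last term $w\geq v$. If $w\ge v'$, then $\gamma(v')=\gamma(v)$ and the claim is clear. Otherwise, deleting $w$ gives $\gamma(v)\ge\gamma(w^\flat)+\nu(w/p)-\nu(w^\flat)$. Therefore
$$h(v)\le\nu(w/p)-\gamma(v)\le H(w^\flat)\le H(v'^\flat)\le h(v').$$

Thus $\gamma(v')-\gamma(v)$ is at most the number of elements of $pJ$ in $(v,v']$. We can therefore choose $\Gamma\subset pJ\cap[1,u]$ with exactly $\gamma(v)$ elements up to each jump $v$. Now (3) says that $J\setminus\Gamma$ has no more elements up to $v^\flat$ than $pJ\setminus\Gamma$ has up to $v$. This is the assertion. ∎

### 3.3 Deformations of the Artin–Schreier–Witt equations

The cover $Y\to\mathbf P^1_t$ is given by
$$\chi=\sum_jc_j(\chi)[t^{-j}],\qquad c_j\in\operatorname{Hom}(X/X_{j-1},W_N(k)),$$
where $j$ runs over the elements of $J\cap[1,u]$ prime to $p$. We deform both $c_j$ and $t^j$ over $\mathcal O=k[[\varpi]]$. Let $K$ be an algebraic closure of $k((\varpi))$. Fix $E+\varepsilon$ elements of $\varpi\mathcal O$ which are algebraically independent over $k$.

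The group $X/X_{j-1}$ has order $|P^j|$. Decompose it into cyclic factors. The map $c_j$ sends a generator of order $p^l$ to a vector whose first $N-l$ coordinates vanish. Add one of our independent elements to each of its last $l$ coordinates. This uses $E$ of the elements in all, and defines homomorphisms
$$\tilde c_j:X/X_{j-1}\longrightarrow W_N(\mathcal O).$$

Take $\Gamma$ and $\theta$ from Lemma 3.2.2, and label the remaining elements $a_M$, $M\in\Gamma$. We have $\theta(n)>n$, because $pJ\setminus\Gamma$ is contained in $J\setminus\Gamma$ and omits $j_0$. Every $n\geq pj_0$ in $J$ is uniquely $M+ie$ with $M\in pJ$ and $0\le i<p$. So we can define $a_n$ for all $n\in J$ by the recursion
$$a_n=0\quad(n<pj_0),\qquad a_{\theta(n)}=a_n\quad(n\notin\Gamma),\qquad a_{M+ie}=a_M\quad(M\in pJ,\ 0\le i<p).$$
For $n\in J$ put
$$Q_n=t^{j_0}\prod_{l\in J,\ l<n}(t^e-a_l),$$
and let $D_n$ be the divisor of zeros of the polynomial $t^{1-e}(t^e-a_n)Q_n$. Then $Q_n\equiv t^n \bmod\varpi$ and $Q_n(\zeta t)=\zeta^nQ_n(t)$. The divisors $D_n$ increase with $n$, contain $0$, and have degree $n+1$.

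**Lemma 3.3.1.** *Let $j\in J$ be prime to $p$.*

(i) *For $n\in J\setminus\Gamma$, the polynomial $Q_n^p$ divides $Q_{\theta(n)}$.*

(ii) *If $c\in W_N(K)$ and $p^{r+1}c=0$, the conductor divisor of $c[1/Q_j]$ is at most $D_{\theta^r(j)}$.*

(iii) *A finite sum $\sum_j b_j[1/Q_j]$ over such $j$, with $b_j\in W_N(K)$, has trivial class only if all the $b_j$ vanish.*

*Proof.* (i) For $M\in pJ$ we have
$$Q_M=t^{pj_0}\prod_{M'\in pJ,\ M'<M}(t^e-a_{M'})^p. \tag{4}$$
Extend $\theta$ by the identity on $\Gamma$. It then injects $\{l\in J:l<n\}$ into $\{M'\in pJ:M'<\theta(n)\}$ and preserves the $a_l$. This gives (i).

(ii) Either $j<pj_0$ and $Q_j=t^j$, or $j=M+ie$ with $0<i<p$ and $Q_j=Q_M(t^e-a_j)^i$. By (4), the roots of $Q_j$ of multiplicity prime to $p$ are exactly the roots of $t^e-a_j$.

Put $n=\theta^r(j)$. Then $a_n=a_j$ and $Q_j^{p^r}\mid Q_n$. The class is unramified outside the roots of $Q_j$. Let $x$ be a root, of multiplicity $m$, so that $p^rm\le\operatorname{ord}_xQ_n$. We apply Lemma 3.1.1.

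* If $x^e=a_j$, the conductor is at most $p^rm+1$, and $D_n$ has multiplicity $\operatorname{ord}_xQ_n+1$.
* If $x^e\ne a_j$ and $x\ne0$, then $p\mid m$. The conductor is at most $p^rm$, and $D_n$ has multiplicity $\operatorname{ord}_xQ_n$.
* If $x=0\ne a_j$, then $m\in pJ$. The class is equivariant, so if it is ramified its jump lies in $J$ and is smaller than $p^rm\in J$. The conductor is then at most $p^rm-e+1$, and $D_n$ has multiplicity $\operatorname{ord}_0Q_n-e+1$.

(iii) Multiplying by a power of $p$ reduces us to an Artin–Schreier class $\sum b_j/Q_j$ with $b_j\in K$ not all zero. Take the largest $j$ with $b_j\ne0$ and a root $x$ of $t^e-a_j$. If $j>j_0$ then $a_{j-e}=a_j$. Hence $\operatorname{ord}_xQ_j>\operatorname{ord}_xQ_{j'}$ for all $j'<j$. The sum has a pole of order prime to $p$ at $x$, so its class is nontrivial. ∎

**Proposition 3.3.2.** *We have $\delta(Y)\ge 1+\iota+E+\varepsilon$.*

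*Proof.* The homomorphism
$$\chi\longmapsto\tilde\chi=\sum_j\tilde c_j(\chi)\,[1/Q_j]$$
defines a $P$-torsor over $\operatorname{Spec}\mathcal O[t,1/Q_u]$ whose special fibre is the restriction of $Y$. The classes $\tilde\chi$ are equivariant, so the torsor is Galois over the $s$-line. Restriction to the special fibre identifies its Galois group with $G$.

Let $\chi\neq0$, and suppose that $p^r\tilde c_j(\chi)\ne0$. Then $\operatorname{sw}(p^r\chi)\ge j$. For any $\psi\in X$ and $n\in J\setminus\Gamma$, Lemma 3.2.2 shows that $n\le\operatorname{sw}(p\psi)$ implies $\theta(n)\le\operatorname{sw}\psi$. Applying this $r$ times gives $\theta^r(j)\le\operatorname{sw}\chi$. By Lemma 3.3.1(ii), the conductor divisor of $\tilde\chi$ is at most $D_{\operatorname{sw}\chi}$, which has degree $\operatorname{sw}\chi+1$.

By (1) the generic genus is at most $g(Y)$. Lemma 2.2 shows that we have a generization of $Y$, and that all these conductor bounds are equalities. In particular $s=0$ and the points $s=a_M$, $M\in\Gamma$, are branch points.

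Let $K_0\subset K$ be an algebraically closed field of definition. It contains the $a_M$. The group $\operatorname{Aut}(K/K_0)$ then fixes the $Q_j$ and the classes $\tilde\chi$. By Lemma 3.3.1(iii) it fixes the $\tilde c_j(\chi)$, so their coordinates lie in $K_0$. Thus the generization has $E+\varepsilon$ parameters.

Every cover in its closure is branched at $0$, and also at $\infty$ if $e>1$. Sweeping this closure by the translations of $s$ gives a strictly larger irreducible closed set. If $e>1$, sweeping by $\mathrm{PGL}_2$ enlarges it again. ∎

## 4 Determination of the Krull dimension

We now prove the opposite inequality by adding one character at a time. This avoids having to list the possible splittings of the branch point.

### 4.1 The fibres of the quotient morphisms

By (H), every subgroup of $P$ is normal in $G$. For a subgroup $X'\subset X$, let $\delta(X')$ be the invariant $\delta$ of the quotient cover $Y/X'^\perp$. Proposition 2.1 gives $\delta(0)=2\iota$.

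**Lemma 4.1.1.** *Let $X'\subset X''$ be subgroups of $X$ with $[X'':X']=p$. Let $\chi\in X''\setminus X'$ have the least possible jump $m$. Put*
$$w=\max_{\psi\in X'}\operatorname{sw}\psi,\qquad \mu=\min(m,w),\qquad\lambda=\max\big(\operatorname{sw}(p\chi),\,\mu/p\big).$$
*Then $\delta(X'')-\delta(X')\le\nu(m)-\nu(\lambda)$, except that $1$ must be added to the right side when $X'=0$ and $e=1$.*

*Proof.* The left side is at most the local dimension of the fibre of the quotient morphism. It therefore suffices to bound the number of parameters of a generization of $Y/X''^\perp$ in which $Y/X'^\perp$ stays constant. Such a cover is determined by $\tilde\chi$, which is unramified at $t=\infty$ because étaleness is an open condition.

Since $p\chi\in X'$, the class $\eta=\tilde\chi-\chi$ is killed by $p$. It is represented by a unique sum of polar parts with no exponent divisible by $p$, and this sum is equivariant. Let $n_1,n_2,\dots$ be its conductors at the $\mu_e$-orbits of nonzero poles. Let $v+1$ be the conductor of $\tilde\chi$ at $0$. By (2),
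$$m=v+e\sum n_i .$$

The $i$-th orbit involves at most $n_i$ parameters: one pole and $n_i-1$ coefficients. At $0$, the coefficients $c_j(\tilde\chi)$ vanish for $j>v$, so the corresponding coefficients of $\eta$ lie in $k$. This leaves at most $\nu(v)-\nu(v/p)$ coefficients at $0$. If $v\ge1$, then $v\in J$, and the total is at most
$$\frac{m-v}{e}+\nu(v)-\nu(v/p)=\nu(m)-\nu(v/p).$$
If $v=-1$, the total is at most $(m+1)/e$. This equals $\nu(m)$ for $e>1$ and $\nu(m)+1$ for $e=1$. The case $X'=0$ follows.

Suppose $X'\ne0$, and take $\psi\in X'$ with $\operatorname{sw}\psi=w$. If $v<w$, then $\tilde\chi+\psi$ has total conductor $w+1+(m-v)$. By (2) this is at most $\max(m,w)+1$. So $v\ge\mu\geq 1$ in all cases. Also $v\ge p\operatorname{sw}(p\chi)$, since $p\tilde\chi=p\chi$. Hence $v/p\ge\lambda$. ∎

### 4.2 Equal characteristic

**Theorem 4.2.1.** *Under (H), we have $\delta(Y)=1+\iota+E+\varepsilon$, and therefore*
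$$\dim R/pR=1+E+\varepsilon-\Big\lceil\frac{\beta}{|G|}\Big\rceil .$$

*Proof.* By Propositions 2.1 and 3.3.2, only the upper bound for $\delta(X)$ remains. Put
$$E(X')=\sum_{j\in J,\ p\nmid j}\log_p[X':X'\cap X_{j-1}].$$
In Lemma 4.1.1 we have $E(X'')-E(X')=\nu(m)-\nu(m/p)$. So at each step $\delta-E$ increases by at most $\nu(m/p)-\nu(\lambda)$, apart from the extra $1-\iota$ at the first step.

Fix a chain $(w_i)$ of cost $\varepsilon$ ending at $u$. We pass from $X_{w_{i-1}}$ to $X_{w_i}$ as follows. A group is never the union of two proper subgroups, so there is $\chi\in X_{w_i}$ with both $\operatorname{sw}\chi=w_i$ and $\operatorname{sw}(p\chi)=w_i^\flat$. Adjoin this $\chi$ first. Since $w_i^\flat\le w_{i-1}$, this step has index $p$. It has $m=w_i$ and $\lambda\ge w_i^\flat$, so $\delta-E$ increases by at most $\nu(w_i/p)-\nu(w_i^\flat)$.

Then reach $X_{w_i}$ by arbitrary steps of index $p$. These steps have $m\le w=w_i$, hence $\lambda\ge m/p$, and $\delta-E$ does not increase. Summing gives $\delta(X)-E\le2\iota+(1-\iota)+\varepsilon$. ∎

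**Remark 4.2.2.** Since the bound is attained, Lemma 4.1.1 is an equality at every step of this proof.

**Examples 4.2.3.** If $P$ is cyclic, only one chain ends at $u$, and $E+\varepsilon=\nu(u)$. For $G=\mathbf Z/p$ this gives $\dim R/pR=\lfloor(u+1)/p\rfloor$, as in [BM].

If $G=(\mathbf Z/p)^n$ has jumps $u_1\le\dots\le u_n$, counted with multiplicity, then $\varepsilon=\lfloor u_n/p\rfloor$ and
$$\dim R/pR=1+\sum_{i=1}^nu_i-\sum_{i=1}^{n-1}\Big\lfloor \frac{u_i}p\Big\rfloor-\Big\lceil\frac\beta{p^n}\Big\rceil .$$

If $G=(\mathbf Z/p^2)^2$ has jumps $a<b<pa<pb$, the chain $(0,a,pa,pb)$ is optimal and $\varepsilon=\lfloor a/p\rfloor$.

**Corollary 4.2.4.** *Let $C\to\Sigma$ be a Galois cover with $g(C)\ge2$ whose inertia groups are tame or satisfy (H). Put $E_b=\varepsilon_b=0$ at the tame branch points. Then*
$$\dim R_{\rm gl}/pR_{\rm gl}=3g(\Sigma)-3+\sum_b(1+E_b+\varepsilon_b).$$

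*Proof.* Here $h^0(\mathcal L)=0$, so $h^1(\mathcal L)=3g(\Sigma)-3+\sum_b\lceil\beta_b/|G_b|\rceil$. Apply the local-global principle. ∎

### 4.3 Mixed characteristic

By Proposition 2.1 we must decide when $Y$ has a lift with $\delta(Y)$ branch points. We begin with the exceptional case.

**Lemma 4.3.1.** *Let $p=2$ and $G=\mathbf Z/4\times\mathbf Z/2$, with upper jumps $1<2<u$. Then $Y$ has a lift with $\delta(Y)=u+2$ branch points.*

*Proof.* We have $X=\langle\chi\rangle\oplus\langle\psi\rangle$, where $\operatorname{sw}\chi=2$, $\operatorname{sw}(2\chi)=1$, $2\psi=0$ and $\operatorname{sw}\psi=u=2q-1$ with $q\ge2$. Thus $E=q+2$, $\varepsilon=q-2$ and $\delta(Y)=u+2$.

The class $\chi$ is that of $(c_0t^{-1},c_1t^{-2})$ with $c_0\ne0$. This is also the class of $[c_0t^{-1}+b]$, where $(c_0b)^2=c_1$. Hence all actions of $\mathbf Z/4$ with upper jumps $1,2$ are conjugate.

Consider the automorphism $[i]$ of the Lubin–Tate group over $\mathbf Z_2[i]$ with $[i-1](Z)=(i-1)Z+Z^2$. It has two fixed points, one of them $0$. Its square has two more, of absolute value $|2|^{1/4}$. Its reduction therefore has lower jumps $1,3$ and upper jumps $1,2$, and the norm of $Z$ is a coordinate on the quotient disc. By the local-global principle, $\chi$ has a lift $\tilde\chi$ with branch points $T=0,x'$ of index $4$ and $T=x$ of index $2$. Here $T$ lifts $t$ and $|x|=|2|$.

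Write $\psi$ as $y^2+y=\bar f(t)/t^{2q}$, where $\bar f$ has degree less than $2q$ and a simple zero at $0$. Lift $\bar f$ to a polynomial $f$ of the same degree with $f(0)=0$. Put
$$h=T^q+cT,\qquad c=\frac{2\sqrt{-f(x)}}{x}-x^{q-1}.$$
Since $|f(x)|=|2|$, we have $|c|<1$. So $y^2+y=f/h^2$ defines a torsor $\tilde\psi$ reducing to $\psi$. It is branched only at roots of $h^2+4f$, a polynomial of degree $u+1$ vanishing at $0$ and $x$. By Lemma 2.2 these roots are simple.

The class $\tilde\psi+2\tilde\chi$ is unramified at $0$, and the classes $\tilde\psi\pm\tilde\chi$ are unramified at $x$. Each of them thus has at most $u+1$ branch points. By (1) and Lemma 2.2 we obtain a lift of $Y$, and all these bounds are equalities. So $x'$ is not a root of $h^2+4f$, and the lift has $u+2$ branch points. ∎

**Theorem 4.3.2.** *Under (H), we have $\dim R=\dim R/pR+1$ in the following cases:*

(a) *$P$ is cyclic and the action lifts to characteristic zero;*

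(b) *$p=2$ and $G=(\mathbf Z/2)^2$;*

(c) *$p=2$ and $G=\mathbf Z/4\times\mathbf Z/2$, with upper jumps $1<2<u$.*

*In all other cases $\dim R=\dim R/pR$, and in particular $R$ is not flat over $W$.*

Every action of a cyclic group lifts [OW], [Po]. So for abelian $G$, condition (a) just says that $G$ is cyclic.

*Proof.* In case (a), a faithful character of $P$ has $u+1$ branch points on the affine $t$-line of a lift. They form a $\mu_e$-stable set. If $e=1$, the lift has $u+1=\delta(Y)$ branch points. If $e>1$, then $u\equiv0$ or $-1 \bmod e$, and the set has $\nu(u)$ free orbits. Together with $0$ and $\infty$ this gives $\nu(u)+2=\delta(Y)$ branch points.

In case (b) the action lifts by Pagot [Pa]. Each branch point is ramified for exactly two nonzero characters. If the jumps are $u_1\le u_2$, there are $(u_1+1)/2+u_2+1=\delta(Y)$ branch points. Case (c) is Lemma 4.3.1.

Conversely, suppose that $P$ is not cyclic and that some lift has $\delta(X)$ branch points. Let $X'\subset X$ be the last step in the proof of Theorem 4.2.1, with $\chi,m,w,\mu,\lambda$ as in Lemma 4.1.1. Note that $X'\ne0$. Put $Z=X'^\perp$ and $P'=P/Z$. For a point $x$ of the lifted $t$-line, let $I_x\subset P$ be its inertia group, which is cyclic.

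Let $n$ be the number of points with $I_x=Z$. The quotient of the lift by $Z$ has at most $\delta(X')$ branch points. Each further branch point of the lift has $e$ preimages $x$, all with $I_x=Z$. By Remark 4.2.2,
$$n\ge e\big(\nu(m)-\nu(\lambda)\big)\ge m-\lfloor\lambda\rfloor. \tag{5}$$

If $Z\not\subset I_x$, restriction from $X'$ to the characters of $I_x$ is surjective, so $X'$ and $\chi+X'$ contain equally many characters ramified at $x$. If $Z\subset I_x$, all of $\chi+X'$ is ramified at $x$. If $I_x=Z$, none of $X'$ is. Therefore the mean over $\psi\in X'$ of $\operatorname{cond}(\chi+\psi)-\operatorname{cond}\psi$ is at least $n$. By minimality of $m$ and (2), $\operatorname{cond}(\chi+\psi)=\max(m+1,\operatorname{cond}\psi)$. With (5) this gives
$$\frac1{|X'|}\sum_{\psi\in X'}\min(m+1,\operatorname{cond}\psi)\le1+\lfloor\lambda\rfloor. \tag{6}$$

*First case: $\lambda=\operatorname{sw}(p\chi)>\mu/p$.* Then $w<m$ and $p\chi\notin pX'$. The latter implies that $X'$ contains the $p$-torsion of $X$, so $P'$ is not cyclic.

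Let $\psi\in X'$ be killed by $p$. Then $\chi+\psi$ is ramified at the $n$ points with $I_x=Z$, and at the $\lambda+1$ other points where $p\chi$ is ramified. It has $m+1$ branch points, so by (5) it is ramified nowhere else. The same holds for $\chi$. Hence $\psi$ is ramified only where $p\chi$ is.

As $P'$ is not cyclic, the kernel of $p\chi$ contains an element $g$ that is not a $p$-th power in $P'$. Choose $\psi\in X'$ killed by $p$ with $\psi(g)\ne0$. The element $g$ has a fixed point on the lift of $Y/Z$. The stabilizer of that point is cyclic, hence generated by $g$. There $\psi$ is ramified and $p\chi$ is not, a contradiction.

*Second case: $\lambda=\mu/p$.* A proportion at least $1-1/p$ of $X'$ has jump $w$. So (6) gives $(1-1/p)(\mu+1)\le1+\lfloor\mu/p\rfloor$. As $\mu\ge1$, this forces $p=2$. Then $\alpha=1$ and $G$ is abelian. If $e>1$, an element of order $e$ has exactly one fixed point on the lift specializing to the point above $0$. This point is fixed by $P$, which makes $P$ cyclic. So $e=1$.

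Every nonzero $\psi$ contributes at least $2$ to the sum in (6), and at least half of $X'$ contributes $\mu+1$. Thus
$$\frac{\mu+1}2+1-\frac2{|X'|}\le1+\Big\lfloor\frac\mu2\Big\rfloor ,$$
and $|X'|\le4$. If $|X'|=2$, we are in case (b).

If $|X'|=4$, equality holds. Then $\mu$ is even, and the nonzero elements of $X'$ have jumps $1,w,w$. So the jumps of $X$ are $1,\mu,u$, and $|X_1|=2$. Twice a character of jump $\mu$ has jump $\mu/2$. Hence $\mu=2$ and $X\simeq\mathbf Z/4\times\mathbf Z/2$. An element of order $2$ outside $X_1$ has an odd jump greater than $1$, so $u>2$. This is case (c). ∎

## 5 The case of an arbitrary $p$-group

In this section $G=P\ne1$, and we drop (H).

### 5.1 An upper bound

**Theorem 5.1.1.** *Let $u$ be the last upper jump of $G$ and put $E=\sum_{j\geq1,\,p\nmid j}\log_p|G^j|$. Then*
$$\dim R/pR\le1+E+\Big\lfloor \frac up\Big\rfloor-\Big\lceil\frac\beta{|G|}\Big\rceil ,$$
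*with equality if $G$ is elementary abelian.*

*Proof.* The elementary abelian case is in Examples 4.2.3. We argue by induction, with $|G|>p$. Take a central subgroup $Z\subset G^u$ of order $p$, and let $u'$ be the last jump of $G/Z$. Passing from $G/Z$ to $G$ increases $E$ by $\lfloor u\rfloor-\lfloor u/p\rfloor$. So it suffices to show that a generization $\tilde Y$ with constant quotient $Y/Z$ has at most $\lfloor u\rfloor-\lfloor u'/p\rfloor$ parameters.

Such a cover is the twist of $Y$ by an Artin–Schreier class $\eta$ with values in $Z$. Let $n_i$ be the conductors of $\eta$ away from $0$. Every $g\notin Z$ has a fixed point on $\tilde Y$, and all its fixed points lie above $0$. An inertia group above $0$ surjects onto $G/Z$, so it is normal. It therefore contains all $g\notin Z$ and equals $G$.

Let $i$ and $\tilde i$ be the fixed point multiplicities above $0$ on $Y$ and $\tilde Y$. Since the degrees of the fixed divisors are constant,
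$$\tilde i(g)=i(g)\quad(g\notin Z),\qquad \tilde i(g_0)=i(g_0)-|G/Z|\sum n_i\quad(1\ne g_0\in Z).$$
As $Z\subset G^u$, we have $i(gg_0)=i(g)$ for $g\notin Z$, whence $\tilde i(g_0)\ge\tilde i(g)$. So $Z$ still lies in the last ramification group of $\tilde Y$ at $0$. The formula
$$u+1=|G|^{-1}\sum_{g\in G}\min\big(i(g),i(g_0)\big)$$
[Se, IV §3] and its analogue for $\tilde i$ show that the last jump there is $v=u-\sum n_i$. Passing to the quotient gives $v\ge u'$.

The twists of $Y$ by $\eta$ and by any conjugate $\eta'$ under $\operatorname{Aut}(K/k)$ both have last jump $v$ at $0$. Hence $\eta-\eta'$ has jump at most $v$ there. So the coefficients of $t^{-j}$, $j>v$, in the reduced form of $\eta$ lie in $k$. Counting as in Lemma 4.1.1, the number of parameters is at most
$$\sum n_i+\lfloor v\rfloor-\lfloor v/p\rfloor=\lfloor u\rfloor-\lfloor v/p\rfloor\le\lfloor u\rfloor-\lfloor u'/p\rfloor .\qquad∎$$

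### 5.2 Two actions with the same filtration, and conclusion

Our examples are built from curves of the kind studied by Lehr and Matignon [LM]. Conditions like the equations $\Phi_B=0$ below are familiar from nilpotent Artin–Schreier theory [Ab], [GS]. We prove directly what we need.

Let $V$ be an $\mathbf F_p$-vector space of dimension $n\geq4$, and let $\sigma$ be the Frobenius of $V\otimes K$. Call $d\in V\otimes K$ *nondegenerate* if no nonzero linear form on $V$ vanishes at $d$. With $\tau=1/t$, the equation
$$\sigma x-x=\tau d$$
then defines a connected $V$-cover $L_d$, with the single jump $1$ at $t=0$.

Let $B$ be a bilinear form on $V$, alternating if $p$ is odd. Put $r=2$ for $p$ odd and $r=1$ for $p=2$, and set
$$\Phi_B(d)=B(d,\sigma^{r-1}d),\qquad\Psi_B(d)=B(d,\sigma^rd)-B(\sigma^rd,d),\qquad\kappa=p^{n-r}+1 .$$

**Lemma 5.2.1.** *The cover $y^p-y=\tau B(d,x)$ of $L_d$ has jump $p^{n-r+1}+1$ if $\Phi_B(d)\ne0$. It has jump $\kappa$ if $\Phi_B(d)=0\ne\Psi_B(d)$.*

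*Proof.* The affine curve $L_d$ is a smooth connected unipotent group, hence isomorphic to $\mathbf G_a$. In a suitable coordinate $\xi$, we have an additive polynomial $\tau=\xi^{p^n}+\dots+c\xi$ with $c\ne0$. The function $A=B(d,x)$ is additive of degree at most $p^{n-1}$.

Put $b_i=B(d,\sigma^id)$. Iterating the equation of $L_d$ gives
$$A=-\sum_{i\ge0}b_i\tau^{p^i}\ \text{ at }\xi=0,\qquad A=\sum_{i=1}^{j}b_{-i}\tau^{1/p^i}+O(\xi^{p^{n-1-j}})\ \text{ at }\xi=\infty .$$
Modulo Artin–Schreier equivalence, a monomial of degree $p^a+p^{a'}$ reduces to one of degree $p^{|a-a'|}+1$. So the jump is $p^n+1$ if $b_0\ne0$.

Suppose that $j\in\{1,2\}$ and $b_i=0$ for $|i|<j$. Then $A$ involves only the $\xi^{p^a}$ with $j\le a\le n-j$, and its extreme coefficients are $-b_jc^{p^j}$ and $b_{-j}$. Thus $\tau A$ reduces to a polynomial of degree at most $p^{n-j}+1$, with coefficient $c(b_{-j}-b_j^{1/p^j})$ in that degree. This coefficient is nonzero exactly when $B(\sigma^jd,d)\ne B(d,\sigma^jd)$. Both assertions follow. ∎

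Let $\Omega$ be a space of such forms, $Z$ its dual, and $\mathbf B:V\times V\to Z$ the evaluation map. Let $G=V\times Z$ with the law
$$(v,a)(v',a')=(v+v',\,a+a'+\mathbf B(v,v')).$$
The equations $\sigma x-x=\tau d$ and $\sigma y-y=\tau\mathbf B(d,x)$ define a $G$-cover $Y_d$, on which $(v,a)$ acts on the right by $(x,y)\mapsto(x+v,\,y+a+\mathbf B(x,v))$.

Let $S$ be the variety of nondegenerate $d$ at which all $\Phi_B$, $B\in\Omega$, vanish. Call $d\in S$ *good* if $\Psi_B(d)\ne0$ for every nonzero $B\in\Omega$. For good $d$, the lemma shows that $Y_d$ is connected and totally ramified at $0$, and that $Z$ has the single jump $\kappa$. Since $G/Z$ has the single jump $1$, the lower filtration is
$$G=G_1\supset Z=G_2=\dots=G_\kappa\supset1. \tag{7}$$

**Theorem 5.2.2.** *For every $p$ there are two actions of one $p$-group on $k[[z]]$ which have the same ramification filtration but different values of $\dim R/pR$, and of $\dim R$.*

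*Proof.* We first show that at a good smooth point $d\in S(k)$,
$$\delta(Y_d)=1+\dim_dS+\dim\Omega. \tag{8}$$

In a generization, every nonzero character of $V$ has total conductor $2$, hence one branch point. Considering sums of characters shows that this point is the same for all of them. After a translation, the quotient by $Z$ is therefore some $L_{\tilde d}$. The point $\tilde d$ specializes to $d$, because $y^p-y=c\tau$ has inseparable reduction when $c$ is not integral.

The generization is the twist of $Y_{\tilde d}$ by reduced Artin–Schreier classes $\eta_B\in K(t)$, linear in $B$. Each nonzero character of $Z$ has total conductor $\kappa+1<2p^n$ on $L_{\tilde d}$, so $\eta_B$ is a polynomial in $\tau$. If it had degree $l\ge2$, its jump on $L_{\tilde d}$ would be $1+p^n(l-1)$. Since $l\geq3$ when $p=2$, this exceeds both jumps in Lemma 5.2.1, which is impossible. Thus $\eta_B=c_B\tau$, of jump at most $1$ on $L_{\tilde d}$, and the lemma forces $\tilde d\in S$. This proves the inequality $\le$ in (8).

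Conversely, take $\tilde d\in S(k[[\varpi]])$ lifting $d$, and $c_B\in\varpi k[[\varpi]]$ linear in $B$, of total transcendence degree $\dim_dS+\dim\Omega$. By Lemmas 5.2.1 and 2.2 they define a generization. It determines $\tilde d$, and it determines the $c_B$ up to finitely many choices. Translation adds one parameter, as in Proposition 3.3.2. This proves (8).

Now take $V$ to be a power of $\mathbf F_{p^2}$. Then $V\otimes k$ has coordinates $d_i,d_i'$ extending $v_i,v_i^p$, and $\sigma(d_i,d_i')=(d_i'^p,d_i^p)$. At a nondegenerate point, $d_i$ and $d_i'$ are not both zero. Write $\operatorname{Tr}$ for the trace to $\mathbf F_p$.

*For $p$ odd*, let $V=\mathbf F_{p^2}^5$ and $\langle ij\rangle(v,w)=v_iw_j-v_jw_i$. Let $\Omega$ be the $7$-dimensional space spanned by
$$\operatorname{Tr}(c\langle12\rangle),\ \operatorname{Tr}(c\langle23\rangle),\ \operatorname{Tr}(c\langle45\rangle)\quad(c\in\mathbf F_{p^2}),\qquad \operatorname{Tr}(\langle13\rangle+\langle14\rangle+\langle25\rangle).$$
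For $ij=12,23,45$, the equations of $S$ give $d_id_j'^p=d_jd_i'^p$ and $d_i'd_j^p=d_j'd_i^p$. If $(d_i,d_j)$ and $(d_i',d_j')$ were both nonzero, they would define conjugate points $(a:b)$ and $(a^p:b^p)$ of $\mathbf P^1(\mathbf F_{p^2})$. The form $\operatorname{Tr}(bv_i-av_j)$ would then vanish at $d$. So on $S$ exactly one of $d_i,d_i'$ vanishes for each $i$. Consequently the following parts of $S$ are open and closed:

* $S_1$, where all $d_i'=0$. It is open in $\mathbf A^5$.
* $S_2$, where $d_1'=d_2'=d_3'=d_4=d_5=0$. It is open in the hypersurface $d_1d_4'^p-d_1^pd_4'+d_2d_5'^p-d_2^pd_5'=0$ of $\mathbf A^5$.

The polynomial $\Psi$ attached to $\operatorname{Tr}(c\langle ij\rangle)$ is
$$2c\,(d_id_j^{p^2}-d_jd_i^{p^2})+2c^p(d_i'd_j'^{p^2}-d_j'd_i'^{p^2}).$$

*For $p=2$*, let $V=\mathbf F_4^4$ and $\omega\in\mathbf F_4\setminus\mathbf F_2$. Let $\Omega$ be the $5$-dimensional space spanned by
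$$\operatorname{Tr}(\omega v_iw_i^2)\quad(1\le i\le4),\qquad\operatorname{Tr}(v_1w_2^2+v_1w_3^2+v_2w_4^2).$$
The first four forms have $\Phi=d_id_i'$ and $\Psi=d_i^3+d_i'^3$. Again we get open and closed parts of $S$:

* $S_1$, where all $d_i'=0$. It is open in $\mathbf A^4$.
* $S_2$, where $d_1'=d_2'=d_3=d_4=0$. It is open in the quadric $d_1d_3'+d_2d_4'=0$ of $\mathbf A^4$.

The form $\operatorname{Tr}(v_iw_j^2)$ has $\Psi=d_id_j^2+d_i^2d_j+d_i'd_j'^2+d_i'^2d_j'$.

In both cases, restrict to either ambient affine space a polynomial $\Psi_B$ with $B\ne0$, or a nonzero linear form on $V$. The result is a nonzero sum of a form in the $d_i$ and a form in the $d_i'$. The hypersurface is irreducible, being a cone over a smooth surface. It contains the subspace where all $d_i$ vanish and the subspace where all $d_i'$ vanish. Hence none of these finitely many polynomials vanishes identically on it.

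So $S_1$ and $S_2$ both have good smooth points, and the corresponding actions have the same filtration (7). By (8), $\delta$ takes the values $13$ and $12$ for $p$ odd, and $10$ and $9$ for $p=2$.

From (7) we get $2|G|<\beta<3|G|$. Each branch point of a lift contributes at least $|G|/2$ to the degree $\beta$ of the different, so a lift would have at most five branch points. By Proposition 2.1, $\dim R=\dim R/pR=\delta-3$ for all these actions. ∎

One intermediate case remains open: $P$ is abelian, but $G$ does not act on it by power maps. For weakly ramified actions it is treated in [CK]. We do not know whether, in general, the filtration and the action of the tame quotient determine the dimension in this case.
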